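\documentclass{amsart}
\usepackage[a4paper,scale=.75]{geometry}
\usepackage{amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remark}{Remark}

\title{The Lamperti representation of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Lamperti representation from branching processes with finitely many types to super-Brownian motion on $\R^d$. Each point of space has its own clock, the local time, and the time-changed process is a L\'evy sheet. The superprocess can be recovered from the sheet if and only if $\int^\infty(1+|\Psi'(\lambda)|)^{-d/2}\,d\lambda=\infty$, where $\Psi$ is the branching mechanism. This is proved for every $\Psi$ when $d\le3$, killed and explosive mechanisms included, and under a growth condition which provides local times when $d\ge4$. The case $d=0$ is Lamperti's theorem. For quadratic branching, the transformation is invertible in dimensions one and two but not in dimension three.
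\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lamperti representation with a continuum of clocks}
Lamperti \cite{La} stated in 1967 that a continuous-state branching process (CSBP), read on the clock given by its own integral, becomes a L\'evy process without negative jumps, and that the CSBP can be recovered from this L\'evy process. Complete proofs, covering killing and explosion, were given by Caballero, Lambert and Uribe Bravo \cite{CLU}.

The theorem was later extended to processes with immigration \cite{CPU13} and to processes with finitely many types, where each type has its own clock. The general result is due to Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU17}; see also \cite{Ch,GT}, and \cite{CM,CL} for further developments. Let $X^1,\dots,X^m$ be independent L\'evy processes in $\R^m$ such that the $i$th coordinate of $X^i$ has no negative jumps and its other coordinates are subordinators. Then
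\begin{equation}\label{finite}
Z_t=z+\sum_{i=1}^m X^i\Big(\int_0^tZ^i_s\,ds\Big)
\end{equation}
has a unique nonnegative solution, which is a multitype CSBP. In particular $Z$ is a function of the L\'evy processes, a point which had been left open by Kallsen \cite{Ka}. To our knowledge, no such theorem is available for a continuum of types.

We prove one here for super-Brownian motion. In contrast with \eqref{finite}, the transformation is not always invertible, and we determine when it is.

Let $d\ge0$, where $\R^0$ is a single point of unit measure. We write $\ip{\nu}{\phi}$ for the integral of $\phi$ against a measure or a density, $\|\cdot\|$ for the $L^1$ norm or total mass, and $P_t$, $p_t$ for the semigroup and the kernel generated by $\Delta$. A \textbf{branching mechanism} is a function
\[
\Psi(\lambda)=b\lambda+\tfrac12\sigma^2\lambda^2+\int_{(0,\infty]}\big(e^{-\lambda r}-1+\lambda r\one_{r\le1}\big)\,\Lambda(dr),\qquad\lambda>0,
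\]
with $\int(1\wedge r^2)\,\Lambda(dr)<\infty$. An atom of $\Lambda$ at $\infty$ stands for killing, and we set $\Psi(0)=0$ and $0\cdot\infty=0$. The nondecreasing concave function
\[
\psi(\lambda)=1+\sigma^2\lambda+\int_{(0,1]}r(1-e^{-\lambda r})\,\Lambda(dr)
\]
is comparable to $1+|\Psi'|$ on $[1,\infty)$. We assume throughout that there are $C<\infty$ and $\beta\in(0,1]$ with
\begin{equation}\label{H}\tag{H}
\beta(d-2)<2\qquad\text{and}\qquad\psi(c\lambda)\le Cc^\beta\psi(\lambda)\quad\text{for all }c\ge1,\ \lambda\ge0.
\end{equation}
By concavity, \emph{every mechanism satisfies \eqref{H} when $d\le3$}, with $\beta=1$. For $\Psi(\lambda)=\lambda^{1+\beta}$ the condition reads $d<2+2/\beta$, which is exactly the range in which local times exist \cite{Fl}.

\begin{defi}
A \textbf{super-Brownian motion} with mechanism $\Psi$, started at $\mu$, is a c\`adl\`ag process $Z$ of finite measures on $\R^d$, adapted to a filtration $(\G_t)$, such that for $\phi\in C^2_b$ and $t<\zeta$,
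\begin{gather*}
\ip{Z_t}{\phi}=\ip{\mu}{\phi}+\int_0^t\ip{Z_s}{\Delta\phi}\,ds+\int_0^t\!\!\int\phi(x)\,Y(ds,dx),\\
Y(ds,dx)=-bZ_s(dx)\,ds+M^c(ds,dx)+\int_{(0,1]}r\,\tilde N(ds,dx,dr)+\int_{(1,\infty]}r\,N(ds,dx,dr).
\end{gather*}
Here $M^c$ is a continuous orthogonal martingale measure with intensity $\sigma^2Z_s(dx)\,ds$, $N$ is a point process with compensator $Z_s(dx)\,ds\,\Lambda(dr)$, and $\tilde N$ is its compensated version. The lifetime is $\zeta=\lim_nT_n$, where $T_n$ is the time of the first jump of size greater than $n$. After $\zeta$, both $Z$ and $Y$ are set to zero.
\end{defi}

Existence and uniqueness in law are classical when the jumps are bounded \cite[Ch.~7]{Li}. For $n\geq1$, let $\Psi_n$ be obtained by restricting $\Lambda$ to $(0,n]$. In general, $Z$ before $T_n$ is the process with mechanism $\Psi_n$, killed at rate $\Lambda((n,\infty])\|Z_t\|$.

Under \eqref{H}, the measure $\int_0^tZ_s\,ds$ has a density $L_t$, the \textbf{local time} (Proposition \ref{local}). Set
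\[
S=\R^d\times(0,\infty),\qquad D_t=\{(x,a)\in S:a\le L_t(x)\}.
\]
A \textbf{L\'evy sheet} with exponent $\Psi$ is an independently scattered noise $W$ on $S$ such that $\E e^{-W(f)}=\exp\int_S\Psi(f)$ for bounded $f\ge0$ with bounded support.

\begin{defi}
Let $W'$ be a L\'evy sheet with exponent $\Psi$, independent of $\G_\infty$. The \textbf{Lamperti transform} of $Z$ is
\[
W(f)=W_\infty(f)+W'(f\one_{S\setminus D_\infty}),\qquad\text{where}\quad W_t(f)=\int_0^t\!\!\int f(x,L_s(x))\,Y(ds,dx).
\]
\end{defi}

Thus the branching that takes place at $x$ at time $s$ is recorded at height $L_s(x)$ above $x$. The sheet $W'$ only fills the region that is never used. Since $W_t$ is the part of $W$ lying in $D_t$, the equation for $Z$ takes the form
\begin{equation}\label{tc}
\ip{Z_t}{\phi}=\ip{\mu}{\phi}+\ip{L_t}{\Delta\phi}+W(\phi\one_{D_t}),\qquad L_t(x)\,dx=\int_0^tZ_s(dx)\,ds,
\end{equation}
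where $W(\phi\one_{D_t})$ means $W_t(\phi)$. This is \eqref{finite} with one clock at each point of $\R^d$.

\begin{teo}[Lamperti representation of super-Brownian motion]\label{main}
Assume \eqref{H}, and let $\mu$ be a nonzero finite measure.
\begin{enumerate}
\item[(a)] The Lamperti transform $W$ of $Z$ is a L\'evy sheet with exponent $\Psi$. For every stopping time $T$, conditionally on $\G_T$, $W-W_T$ is the restriction of such a sheet to $S\setminus D_T$.
\item[(b)] The process $Z$ is almost surely equal to a measurable function of $W$ if and only if
\begin{equation}\label{test}
\int_1^\infty\psi(\lambda)^{-d/2}\,d\lambda=\infty.
\end{equation}
\end{enumerate}
\end{teo}

When $Z$ is a function of $W$ we call the transformation \textbf{invertible}. This means that two super-Brownian motions from $\mu$ with the same sheet coincide. Otherwise, two copies of $Z$ which are conditionally independent given $W$ solve \eqref{tc} with the same sheet and differ with positive probability.

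For $d=0$, conditions \eqref{H} and \eqref{test} always hold and the theorem is that of \cite{La,CLU}. (Our proof uses \eqref{finite}, so it does not reprove that case.) Since $\psi(\lambda)\le C(1+\lambda)$, the theorem gives at once the following.

\begin{cor}
If $d\le2$, the Lamperti transformation is invertible for every branching mechanism. If $d=3$ and $\sigma>0$, it is not invertible. If $\Psi(\lambda)=\lambda^{1+\beta}$ with $0<\beta\le1$, it is invertible for $d\le2/\beta$ and not invertible for $2/\beta<d<2+2/\beta$.
\end{cor}

The result may be compared with other stochastic equations for quadratic super-Brownian motion on the line. Li and Sun \cite{LS} recently showed that pathwise uniqueness fails for the It\^o equation satisfied by the density; earlier counterexamples with immigration are in \cite{BMP,Chen}. Xiong \cite{Xi} proved pathwise uniqueness for an equation satisfied by the distribution function, and Le Gall and Perkins \cite{LP} for an equation in the space variable satisfied by the total local time. These equations are one-dimensional, and their noises are different from $W$.

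\begin{remark}
For $d\ge4$, condition \eqref{H} is sufficient for local times to exist, but we do not claim that it is necessary. Mechanisms which have local times and violate \eqref{H} are not covered.
\end{remark}

\subsection{Outline of the proof}
Section \ref{direct} proves part (a) with an exponential martingale and reduces part (b) to bounded jumps. Section \ref{inverse} proves part (b). We average the sheet over small cubes and solve the resulting equation \eqref{finite}. The solutions converge in law jointly with the sheet. As in the argument of Gy\"ongy and Krylov \cite{GK}, invertibility then amounts to convergence in probability.

\subsubsection{The divergent case}
Let $V$ be the difference of two solutions. We prove an inequality of Kato type for $\E|V|$. The noise is a distribution in space, so it has to be tested against a kernel $u$ before it is multiplied by $\sgn V$. If $\Delta u\ge\Psi(u)$ away from the origin, the error made in doing so is bounded by a universal constant. Condition \eqref{test} provides such kernels with arbitrarily large mass, and the error disappears after normalization.

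\subsubsection{The convergent case}
We perturb the growth rate in two ways, on finely interlaced strips. Both perturbations vanish weakly. The idea of separating two approximations by interlaced sources comes from \cite{BMP,Chen}; see also \cite{LS}. To show that the two solutions stay apart, we use the fact that the final local time does not depend on the order in which the sheet is read. This is the abelian property of Diaconis and Fulton \cite{DF}. It implies that the mean overlap of two populations is subadditive in each of them. A bound of Keller--Osserman type \cite{Ke,Os} on the overlap of two small populations then shows that sources of size $\eps$ have overlap $O(\eps^2)$ when \eqref{test} fails.

\subsection{Preliminary results}
Suppose for the moment that the jumps are bounded, that is, $\Psi=\Psi_n$ for some $n$. Set
\[
\kappa=\Psi'(0),\qquad\Psi_0(\lambda)=\Psi(\lambda)-\kappa\lambda,\qquad M(ds,dx)=Y(ds,dx)+\kappa Z_s(dx)\,ds.
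\]
Then $\Psi_0$ is convex, $0\le\Psi_0'\le C\psi$, and $M$ is a martingale measure. We recall from \cite[Ch.~5 and 7]{Li} that for bounded continuous $\phi,g\ge0$,
\begin{gather}
\ip{Z_t}{\phi}=e^{-\kappa t}\ip{\mu}{P_t\phi}+\int_0^t\!\!\int e^{-\kappa(t-s)}P_{t-s}\phi(x)\,M(ds,dx),\label{mild}\\
\E\exp\Big(-\ip{Z_t}{\phi}-\int_0^t\ip{Z_s}{g}\,ds\Big)=e^{-\ip{\mu}{v_t}},\qquad v_t=P_t\phi+\int_0^tP_{t-s}\big(g-\Psi(v_s)\big)\,ds.\label{laplace}
\end{gather}

There is $q\in(1,2]$ such that $\gamma:=\frac d2(1-\frac1q)<1$ and, for predictable $H$,
\begin{equation}\label{moment}
\E\Big|\int H\,dM\Big|^q\le C\,\E\int|H_s(x)|^q\,Z_s(dx)\,ds.
\end{equation}
Indeed, if $\beta=1$ then $d\le3$ and we take $q=2$. If $\beta<1$, then \eqref{H} gives $\sigma=0$ and $\int_{(0,x]}r^2\Lambda(dr)\le Cx^{1-\beta}$ for $x\le1$. Hence $\int r^q\Lambda(dr)<\infty$ for $q>1+\beta$. We take such a $q<2$ with $(q-1)(d-2)<2$, which is the inequality $\gamma<1$. Then \eqref{moment} follows from the Burkholder--Davis--Gundy inequality and the subadditivity of $x^{q/2}$. Note that $\|p_t\|_q=Ct^{-\gamma}$.

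The next result is in the line of \cite{Su,Fl}. We prove it because we need continuity in time.

\begin{pro}\label{local}
Under \eqref{H} there is a predictable field $L_t(x)$ such that, almost surely, $t\mapsto L_t(x)$ is continuous and nondecreasing with $L_0(x)=0$ for almost every $x$, and $Z_t(dx)\,dt=d_tL_t(x)\,dx$.
\end{pro}

\begin{proof}
By stopping at $T_n$ we may suppose that the jumps are bounded; in general $L$ is extended from time $\zeta$ on by its limit in $[0,\infty]$. Fix $s<t\le T$. By \eqref{mild} and the stochastic Fubini theorem, $\int_s^tZ_r\,dr$ has density
\[
\int_s^te^{-\kappa r}P_r\mu(x)\,dr+\int_0^t\!\!\int g_w(x-y)\,M(dw,dy),\qquad g_w=\int_{s\vee w}^te^{-\kappa(r-w)}p_{r-w}\,dr.
\]
We have $\|g_w\|_q\le C(t-s)^{1-\gamma}$ and $\int_0^t\|g_w\|_q\,dw\le C(t-s)$. So \eqref{moment} justifies the use of Fubini's theorem and gives
\[
\E\|L_t-L_s\|_q^q\le C\Big(\int_s^tr^{-\gamma}\,dr\Big)^q+C(t-s)^{1+(1-\gamma)(q-1)}.
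\]
The sum of these bounds over the $j$th dyadic partition of $[0,T]$ tends to $0$ as $j\to\infty$. Hence, for almost every $x$, the nondecreasing function $L_\cdot(x)$ on the dyadic times has no jumps. Define $L_t(x)$ as the lower limit of the averages of $\int_0^tZ_s\,ds$ over the dyadic cubes containing $x$. This field is predictable and nondecreasing in $t$, and it is a version of the density. It therefore has all the stated properties.
\end{proof}

\section{The Lamperti transform of a super-Brownian motion}\label{direct}

\subsection{The law of the transform}
We prove Theorem \ref{main}(a). By Proposition \ref{local}, the substitution $a=L_s(x)$ gives, for measurable $G\geq 0$,
\begin{equation}\label{change}
\int_0^t\!\!\int G(x,L_s(x))\,Z_s(dx)\,ds=\int_{D_t}G.
\end{equation}
Let $f\ge0$ be bounded with bounded support. By \eqref{change}, the drift, the bracket of the martingale part and the compensator of the large jumps of $W_t(f)$ are bounded by constants. So $W_t(f)$ is defined for all $t\le\infty$. By It\^o's formula and \eqref{change},
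\[
\mathscr E_t(f)=\exp\Big(-(W_t-W_T)(f)-\int_{D_t\setminus D_T}\Psi(f)\Big),\qquad t\ge T,
\]
is a nonnegative local martingale; it drops to zero at an infinite jump seen by $f$. Since $\mathscr E_t(f)^2\le C\mathscr E_t(2f)$, it is bounded in $L^2$, and $\E[\mathscr E_\infty(f)\mid\G_T]=1$. Integrating out $W'$ first, we obtain
\[
\E\big[e^{-(W-W_T)(f)}\mid\G_T\big]=\E\big[\mathscr E_\infty(f)\mid\G_T\big]\exp\int_{S\setminus D_T}\Psi(f)=\exp\int_{S\setminus D_T}\Psi(f).
\]
As $W(f)$ is linear in $f$, this proves the second assertion of (a). The first is the case $T=0$.

\subsection{Large jumps and explosion}
All the mechanisms $\Psi_n$ have the same function $\psi$. The next result therefore reduces part (b) to bounded jumps.

\begin{pro}\label{trunc}
The transformation is invertible for $\Psi$ if and only if it is invertible for every $\Psi_n$.
\end{pro}

\begin{proof}
Let $(Z^n,W^n)$ be the pair associated with $\Psi_n$. Add to $W^n$ an independent Poisson family of atoms with intensity $dx\,da\,\Lambda(dr)$ on $S\times(n,\infty]$. This gives a sheet $\overline W$ with exponent $\Psi$, which determines both $W^n$ and the added atoms. Let $\tau$ be the first time at which the region $D_t$ of $Z^n$ contains an added atom.

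By \eqref{change}, given $Z^n$, the added atoms enter $D_t$ with intensity $Z^n_t(dx)\,dt\,\Lambda(dr)$. So $Z^n$ before $\tau$, together with the place and size of the first atom, has the same law as $Z$ before $T_n$, together with the jump at $T_n$. In both cases these data determine the sheet on the explored region, by the same formula. Given the data, the sheet on the unexplored region is a L\'evy sheet with exponent $\Psi$. For $W$ this is part (a) at $T_n$. For $\overline W$ it is part (a) at $\tau$, applied conditionally on the added atoms, combined with the strong Markov property of the Poisson family. Therefore
\begin{equation}\label{same}
\big(Z^n|_{[0,\tau)},\overline W\big)\overset{d}{=}\big(Z|_{[0,T_n)},W\big).
\end{equation}

If each $Z^n$ is a function of $W^n$, then \eqref{same} shows that each $Z|_{[0,T_n)}$ is a function of $W$, and so is $Z$.

Conversely, suppose that $Z$ is a function of $W$. Take two copies of $Z^n$ which are conditionally independent given $W^n$, and use the same added atoms for both. By \eqref{same} they agree until an added atom enters one of their two regions. Given the two copies, the probability that this has not happened by time $t$ is positive. Hence they agree almost surely on $[0,t]$, for every $t$, and $Z^n$ is a function of $W^n$.
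\end{proof}

\section{The inverse Lamperti transform of a L\'evy sheet}\label{inverse}

From now on the jumps are bounded. We write $\tilde W(f)=W(f)+\kappa\int_Sf$ for the centred sheet.

\subsection{Preliminaries}
For $h=2^{-n}$, divide the box $[-1/h,1/h)^d$ into cubic \emph{cells} of side $h$. A \emph{lattice function} is constant on cells and zero outside the box. Let $\Delta_h$ be the discrete Laplacian of mesh $h$ with periodic boundary conditions. We write $\phi^h$ and $\mu^h$ for the lattice functions obtained by averaging $\phi$ and $\mu$ over cells.

For a lattice function $\ell\ge0$, let $D(\ell)=\{(x,a)\in S:a\le\ell(x)\}$. Let $\xi(\ell)$ be the lattice function equal to $h^{-d}W(Q\times(0,\ell(Q)])$ on the cell $Q$, using c\`adl\`ag versions of these L\'evy processes. Given lattice functions $\nu\ge0$ and $k$, set
\[
F_{\nu,k}(\ell)=\nu+\Delta_h\ell-k\ell+\xi(\ell).
\]

Let $(\F_m)$ be the completed right-continuous filtration, indexed by lattice functions $m\geq0$, generated by $W$ on $D(m)$. A \emph{stopping point} is a random lattice function $\ell\ge0$ such that $\{\ell\le m\}\in\F_m$ for all $m$. Maxima and finite increasing limits of stopping points are stopping points. A stopping point for one mesh is also one for any finer mesh.

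We use two standard consequences of the optional sampling theorem for directed sets (\cite{Ku}, \cite[Section 2.8]{EK}). An unbounded $\ell$ is handled by replacing it with a constant $m$ on $\{\ell\not\le m\}$ and letting $m\to\infty$.
\begin{enumerate}
\item[(S1)] Given $\F_\ell$, the part of $W$ above $\ell$, shifted down by $\ell$, is a L\'evy sheet with exponent $\Psi$. If $\hat\ell$ is a stopping point for the filtration $(\F_{\ell+m})_m$, then $\ell+\hat\ell$ is a stopping point.
\item[(S2)] Let $\ell\le\ell'$ be integrable stopping points, $A=D(\ell')\setminus D(\ell)$, and $\phi$ a deterministic lattice function. Then $\tilde W(\phi\one_A)$ has mean zero and variance $\Psi''(0)\,\E\ip{\ell'-\ell}{\phi^2}$. If $\phi\ge0$, then
\[
\E\exp\big(-\tilde W(\phi\one_A)-\ip{\ell'-\ell}{\Psi_0(\phi)}\big)\le1.
\]
\end{enumerate}

Consider the equation
\begin{equation}\label{lattice}
Z^h_t=F_{\nu,k}(L^h_t),\qquad L^h_t=\int_0^tZ^h_s\,ds,
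\end{equation}
with $\nu=\mu^h$ unless otherwise stated. It is of the form \eqref{finite}. By \cite[Theorem 1 and Section 4]{CPU17}, it has a unique nonnegative solution, each $L^h_t$ is a stopping point, and $Z^h$ is the multitype CSBP with mechanism $\Psi$ at each cell and with $\Delta_h-k$ in the place of $\Delta$. Its martingale measure is $M^h_t=\xi(L^h_t)+\kappa L^h_t$. The analogues of \eqref{laplace} and \eqref{moment} hold, with the same constant in the latter. By the inequalities of Doob and Gronwall,
\begin{equation}\label{second}
\sup_{h,\ |k|\le1}\E\sup_{t\le T}\|Z^h_t\|^2<\infty.
\end{equation}

A sequence of deterministic lattice functions $k=k_h$, with $h\to0$, is \emph{admissible} if $|k_h|\le1$ and $k_h\to0$ weakly$^*$ in $L^\infty(\R^d)$. The next proposition is proved in Subsection \ref{technical}.

\begin{pro}\label{conv}
Let $W$ be the Lamperti transform of $Z$ and let $(k_h)$ be admissible. For every $T$, every bounded continuous function $\Phi$ on $C([0,T],L^1)$ and every square integrable function $G$ of $W$,
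\[
\E[\Phi(L^h)G]\longrightarrow\E[\Phi(L)G].
\]
\end{pro}

\begin{cor}\label{criterion}
If $Z$ is a function of $W$, then $L^h\to L$ in probability in $C([0,T],L^1)$ for every $T$ and every admissible sequence. Conversely, if for $k=0$ and every $T$ the processes $L^h$ converge in probability in this space, then $Z$ is a function of $W$.
\end{cor}

\begin{proof}
In the first case $\Phi(L^h)\to\Phi(L)$ weakly in $L^2(\P)$. The norms converge too, so the convergence is strong. Taking for $\Phi$ the truncated distances to the points of a dense sequence gives the claim. In the second case the limit $L^*$ is a function of $W$, and $(L^*,W)$ has the law of $(L,W)$. Hence $L=L^*$, and $Z$ is the right derivative of $L$.
\end{proof}

\subsection{The divergent case}
We assume \eqref{test} and prove invertibility. The integral test enters only through the following statement, also proved in Subsection \ref{technical}.

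\begin{pro}\label{kernel}
Under \eqref{H} and \eqref{test} there is a sequence of triples $(u,\varphi,\theta)$, where $\theta>0$ and $u,\varphi$ are positive mixtures of the kernels $p_s$, $0<s\le1$, with finite mass, such that
\[
\Delta u=\varphi-\theta\delta_0\qquad\text{and}\qquad\Psi_0(u)\le\varphi.
\]
Along this sequence, $\|u\|\to\infty$ and $u/\|u\|\to\delta_0$ weakly.
\end{pro}

Take $k=0$ and two sequences of meshes $h\ge h'$ tending to $0$. By Proposition \ref{conv}, along a subsequence $(L^h,L^{h'})$ converges in law in $C([0,T],L^1)^2$ to a pair $(L,L')$ of copies of the local time. We will show that $V=L-L'$ vanishes. It follows that $(L^h)$ is Cauchy in probability, and Corollary \ref{criterion} applies.

\emph{Step 1: a bound on the lattice.} Put $U=L^h-L^{h'}$. Fix a triple from Proposition \ref{kernel} and $\eta>0$, and let $u_\eta=P_\eta u$, $\varphi_\eta=P_\eta\varphi$. These are even Schwartz functions. We have $\Delta u_\eta=\varphi_\eta-\theta p_\eta$ and, by Jensen's inequality, $\Psi_0(u_\eta)\le\varphi_\eta$.

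For $t\le T$ and $z\in\R^d$, let $\phi$ be the average of $u_\eta(z-\cdot)$ over the cells of mesh $h'$, and set
\[
A_+=D(L^h_t)\setminus D(L^{h'}_t),\qquad A_-=D(L^{h'}_t)\setminus D(L^h_t),\qquad\Gamma_\pm=\tilde W(\phi\one_{A_\pm})+(U_t^\pm*\varphi_\eta)(z).
\]
Apply (S2) with $\ell'=L^h_t\vee L^{h'}_t$, and use Jensen's inequality on each cell. We get $\E\Gamma_\pm=\E(U^\pm_t*\varphi_\eta)(z)$ and $\E e^{-\Gamma_\pm}\le1$. Since $|x|\le x+2e^{-x}$,
\begin{equation}\label{four}
\E|\Gamma_+-\Gamma_-|\le\E(|U_t|*\varphi_\eta)(z)+4.
\end{equation}

Now test the two equations \eqref{lattice} against $u_\eta(z-\cdot)$ and subtract. This gives
\[
\big(\partial_t(U_t*u_\eta)+\kappa\,U_t*u_\eta+\theta\,U_t*p_\eta\big)(z)=\Gamma_+-\Gamma_-+o(1),
\]
where the error tends to $0$ in $L^1(\P)$, uniformly for $t\le T$ and $z$ in compact sets. Indeed, the error comes from replacing the discrete Laplacians by $\Delta$, the initial conditions by $\mu$, and the averages of mesh $h$ by $\phi$ in the noise term. The first two replacements are controlled by the smoothness and decay of $u_\eta$ and by \eqref{second}. The third is controlled by the variance formula in (S2).

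\emph{Step 2: passage to the limit.} Let $\rho\ge0$ be smooth with compact support. Integrate \eqref{four} against $\rho(z)\,dz\,dt$. Up to $o(1)$, the left side becomes the expected total variation on $[0,T]$ of the $L^1(\rho)$-valued path
\[
t\mapsto U_t*u_\eta+\int_0^t(\kappa\,U_s*u_\eta+\theta\,U_s*p_\eta)\,ds.
\]
Total variation is lower semicontinuous under uniform convergence, and the right side converges by \eqref{second}. Letting $h\to0$ and then $\eta\to0$, we obtain
\[
\E\int_0^T\big\langle|\partial_t(V_t*u)+\kappa V_t*u+\theta V_t|,\rho\big\rangle\,dt\le\E\int_0^T\ip{|V_t|}{\rho*\varphi}\,dt+4T\|\rho\|.
\]
Use $|y+\theta V_t|\ge y\sgn V_t+\theta|V_t|$ on the left, and $\rho*\varphi=\theta\rho+\Delta\rho*u$ on the right. The terms containing $\theta$ cancel. With $\bar u=u/\|u\|$, what remains is
\begin{equation}\label{kato}
\E\int\bar u(y)I(y)\,dy\le\E\int_0^T\big\langle|V_t|,(\Delta\rho+|\kappa|\rho)*\bar u\big\rangle\,dt+\frac{4T\|\rho\|}{\|u\|},
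\end{equation}
where, by Proposition \ref{local},
\[
I(y)=\int dx\int_0^T\rho(x+y)\,\sgn V_t(x+y)\;d_tV_t(x).
\]

\emph{Step 3: conclusion.} For almost every $x$, the function $V_\cdot(x)$ is continuous and of finite variation. Hence $|d_tV_t(x)|$ does not charge $\{t:V_t(x)=0\}$, and $I(0)=\ip{|V_T|}{\rho}$.

The map $x\mapsto V_\cdot(x)$ belongs to $L^1(\R^d;C[0,T])$, a space in which translations are continuous. So every sequence $y_n\to0$ has a subsequence along which, for almost every $x$, $\sgn V_t(x+y_n)\to\sgn V_t(x)$ whenever $V_t(x)\ne0$. By dominated convergence, $I$ is continuous at $0$. Also $|I|\le\|\rho\|_\infty(\|L_T\|+\|L'_T\|)$.

We can therefore pass to the limit in \eqref{kato} along the sequence of Proposition \ref{kernel}:
\[
\E\ip{|V_T|}{\rho}\le\int_0^T\E\big\langle|V_t|,\Delta\rho+|\kappa|\rho\big\rangle\,dt.
\]
Let $\rho\uparrow1$ with $\Delta\rho\to0$ uniformly. Then $\E\|V_T\|\le|\kappa|\int_0^T\E\|V_t\|\,dt$, and the same holds at all earlier times. By Gronwall's lemma $V=0$, which proves the ``if'' part of Theorem \ref{main}(b).

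\subsection{The convergent case}
We now assume that \eqref{test} fails. Then $d\ge3$ and $\psi$ is unbounded. By Corollary \ref{criterion}, it suffices to find $T$ and two admissible sequences, with the same meshes, whose solutions $L^{h,1}$, $L^{h,2}$ satisfy
\begin{equation}\label{apart}
\|L^{h,1}_T-L^{h,2}_T\|\ \text{ does not tend to $0$ in probability.}
\end{equation}

\subsubsection{Reduction to a subcritical mechanism}
Choose $\vartheta>0$ with $\Psi'(\vartheta)\ge1$. Let $\P_\vartheta$ be the law of the sheet with exponent $\Psi(\vartheta+\cdot)-\Psi(\vartheta)$. The function $\psi$ of this exponent is comparable to the original one. On $\F_m$, the law $\P_\vartheta$ has density $\mathscr E_m=\exp(-\vartheta W(D(m))-\Psi(\vartheta)\|m\|)$ with respect to $\P$.

Let $\ell=L^{h,1}_T\vee L^{h,2}_T$ and $A=\{\|L^{h,1}_T-L^{h,2}_T\|>c,\ \|\ell\|\le K\}$. Optional sampling, the Cauchy--Schwarz inequality and (S2) with $\phi=2\vartheta$ give
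\[
\P_\vartheta(A)=\E[\mathscr E_\ell;A]\le e^{K|\Psi(2\vartheta)-2\Psi(\vartheta)|/2}\,\P(A)^{1/2}.
\]
By \eqref{second}, $\P_\vartheta(\|\ell\|>K)\le C/K$ uniformly in $h$. So \eqref{apart} under $\P_\vartheta$ implies \eqref{apart} under $\P$. We may thus assume that $\kappa\ge1$.

In that case $\Psi'\ge c\psi$, and the concavity of $\psi$ gives $\int_0^s\Psi\ge c's^2\psi(s)$. Set
\[
R(\lambda)=\int_\lambda^\infty\Big(2\int_0^s\Psi\Big)^{-1/2}ds\le C\int_\lambda^\infty\psi(s)^{-1/2}\,\frac{ds}{s}.
\]
By Hardy's inequality, $\int_0^\infty R^d\le C\int_0^\infty\psi^{-d/2}<\infty$. Moreover $R(0+)=\infty$. The inverse $g$ of $R$ is thus a decreasing function on $(0,\infty)$ with
\begin{equation}\label{KO}
g''=\Psi(g),\qquad g(0+)=\infty,\qquad\int_{\R^d}g(|x|)\,dx=C\int_0^\infty R^d<\infty.
\end{equation}

\subsubsection{The final local time}
The stopping point in the next statement is the first passage time studied by Chaumont and Marolleau \cite{CM}. We give a short proof of the properties that we need.

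\begin{pro}\label{final}
Suppose that $\kappa+k\ge1/2$. For every $\nu\ge0$ there is a unique integrable stopping point $\ell(\nu,k)$ at which $F_{\nu,k}$ vanishes. It is nondecreasing in $\nu$ and nonincreasing in $k$. With $L^h$ the solution of \eqref{lattice},
\begin{equation}\label{mean}
\E\ip{\ell(\nu,k)}{\kappa+k}=\|\nu\|,\qquad\E\|\ell(\nu,k)-L^h_T\|\le2e^{-T/2}\|\nu\|.
\end{equation}
If $\ell$ is an integrable stopping point such that $\nu':=F_{\nu,k}(\ell)\ge0$, then
\begin{equation}\label{abelian}
\ell(\nu,k)=\ell+\hat\ell(\nu',k),
\end{equation}
where the hat refers to the sheet shifted by $\ell$.
\end{pro}

\begin{proof}
We have $\E\|Z^h_t\|\le e^{-t/2}\|\nu\|$. So $L^h_\infty$ is an integrable stopping point, and it satisfies the second bound in \eqref{mean}. By the variance formula in (S2), $F_{\nu,k}(L^h_t)\to F_{\nu,k}(L^h_\infty)$ in $L^1(\P)$, so the limit is zero. Integrating this identity in space and taking expectations gives the first part of \eqref{mean}.

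Let $\ell,\ell'$ be integrable stopping points with $F_{\nu,k}(\ell)\ge F_{\nu,k}(\ell')$, and let $V=(\ell-\ell')^+$. Then
\[
\Delta_hV-kV+\xi(\ell\vee\ell')-\xi(\ell')\ge0.
\]
Where $V>0$, this follows from the hypothesis and from $\Delta_hV\ge\Delta_h(\ell-\ell')$. Where $V=0$, the left side is $\Delta_hV\ge0$. Integrating and using (S2) gives $\E\ip{V}{\kappa+k}\le0$, so $\ell\le\ell'$. This proves uniqueness and monotonicity. Finally, the right side of \eqref{abelian} is an integrable stopping point by (S1), and $F_{\nu,k}$ vanishes at it.
\end{proof}

\subsubsection{The overlap of two populations}
Fix a constant $\eps>0$. In this part we write $\ell(\nu)=\ell(\nu,\eps)$ and $\bar\kappa=\kappa+\eps$, and we set
\[
m_h(\nu,\nu')=\E\|\ell(\nu)\wedge\ell(\nu')\|.
\]

\begin{pro}\label{overlap}
The function $m_h$ is subadditive in each argument. Moreover, let $J,J'$ be dyadic cubes whose projections on some coordinate axis are at distance $r>0$, and let $\nu,\nu'$ be fixed positive multiples of $\one_J,\one_{J'}$. Then
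\[
\limsup_{h\to0}m_h(\nu,\nu')\le4\|\nu\|\,\|\nu'\|\,g(r/2).
\]
\end{pro}

\begin{proof}
Shift the sheet by $\ell(\nu_1)$. By Proposition \ref{final},
\[
\ell(\nu_1+\nu_2)=\ell(\nu_1)+\hat\ell(\nu_2),\qquad\ell(\nu')\le\ell(\nu_1+\nu')=\ell(\nu_1)+\hat\ell(\nu').
\]
Considering separately the cells where $\ell(\nu')\le\ell(\nu_1)$ and the others, we deduce
\[
\ell(\nu_1+\nu_2)\wedge\ell(\nu')\le\ell(\nu_1)\wedge\ell(\nu')+\hat\ell(\nu_2)\wedge\hat\ell(\nu').
\]
By (S1), the last term has the law of $\ell(\nu_2)\wedge\ell(\nu')$. This proves subadditivity.

For the second claim, say that the axis is the $i$th one. Let $O=\{\alpha\le x_i<\alpha'\}$ be the slab obtained by widening the projection of $J$ by $r/2$ on each side. Define $O'$ from $J'$ in the same way, so that $O\cap O'=\emptyset$. Solve \eqref{lattice} from $\nu$, with $k=\eps$, letting only the clocks in $O$ run. This is again a system of the form \eqref{finite}; call its solution $L^O_t$.

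As in Proposition \ref{final}, $\ell_O=L^O_\infty$ is an integrable stopping point, and $e=F_{\nu,\eps}(\ell_O)$ vanishes on $O$. Outside $O$ we have $e=\Delta_h\ell_O\ge0$; this is the mass that has left the slab. By (S2), the variable $\Sigma=\|\ell_O\|+\|e\|/\bar\kappa$ has mean $\|\nu\|/\bar\kappa$. Define $\ell_{O'},e',\Sigma'$ from $\nu'$ and $O'$ likewise. They are independent of $\ell_O,e,\Sigma$.

Fix $\eta>0$ and let $B=\{\|e\|>\eta\}$, $B'=\{\|e'\|>\eta\}$. Since $\ell_O\wedge\ell_{O'}=0$,
\begin{multline*}
\ell(\nu)\wedge\ell(\nu')\le(\ell(\nu)-\ell_O)\one_{B^c}+(\ell(\nu')-\ell_{O'})\one_{B'^c}\\
+\ell_O\one_{B'\setminus B}+\ell_{O'}\one_{B\setminus B'}+\ell(\nu+\nu')\one_{B\cap B'}.
\end{multline*}
By \eqref{abelian} and \eqref{mean}, each of the first two terms has mean norm at most $\eta$. At the stopping point $\ell_O+\ell_{O'}=\ell_O\vee\ell_{O'}$, the function $F_{\nu+\nu',\eps}$ equals $e+e'$. Hence the conditional mean of $\|\ell(\nu+\nu')\|$ given $\F_{\ell_O+\ell_{O'}}$ is $\Sigma+\Sigma'$. By independence,
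\begin{equation}\label{twobody}
m_h(\nu,\nu')\le2\eta+\E[\Sigma;B']+\E[\Sigma';B]\le2\eta+\|\nu\|\P(B')+\|\nu'\|\P(B).
\end{equation}

It remains to bound $\P(B)$. For $s>0$ and $h<s$, let $v$ be the lattice function equal to
\[
g(x_i-\alpha+s)+g(\alpha'-x_i+s)
\]
at the centres of the cells in or adjacent to $O$, and to zero on the other cells. The function $\Psi$ is superadditive. So \eqref{KO} shows that $\Delta_hv\le\Psi(v)+\eps v$ on $O$ once $h$ is small. The exponential local martingale
\[
\exp\big(-W(v\one_{D(L^O_t)})-\ip{L^O_t}{\Psi(v)}\big)
=\exp\big(\ip{\nu-F_{\nu,\eps}(L^O_t)}{v}-\ip{L^O_t}{\Psi(v)+\eps v-\Delta_hv}\big)
\]
is then bounded, and so has mean one. Letting $t\to\infty$ gives $\E e^{-\ip{e}{v}}\ge e^{-\ip{\nu}{v}}$. We have $v\ge g(s)$ on the support of $e$ and $v\le2g(r/2)$ on $J$. Therefore
\[
(1-e^{-\eta g(s)})\,\P(B)\le2\|\nu\|\,g(r/2).
\]
Letting $h\to0$ and then $s\to0$, we get $\limsup_h\P(B)\le2\|\nu\|g(r/2)$. The same argument applies to $B'$. Insert these bounds in \eqref{twobody} and let $\eta\to0$.
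\end{proof}

\subsubsection{Two approximations which stay apart}
For an integer $K$, let $C_K=[-K,K)^d$ and
\[
\omega_K=\limsup_{h\to0}\E\big\|\big(\ell(\mu^h,0)-K\one_{C_K}\big)^+\big\|.
\]
By \eqref{mean}, \eqref{second} and Proposition \ref{conv}, $\omega_K\to0$ as $K\to\infty$.

Let $0<\eps\le1/16$ and $\ell_0=\ell(\mu^h,\eps)$, so that $\ell_0\le\ell(\mu^h,0)$. Given a dyadic $\delta\in[h,1]$, divide the box into the strips $\{j\delta\le x_1<(j+1)\delta\}$ and group them according to $j$ modulo $4$. One of the two pairs of classes $\{0,2\}$ and $\{1,3\}$ carries at least half of the mass of $\E\ell_0$. Let $\chi_1,\chi_2$ be $4$ times the indicators of the two classes in that pair. Set
\[
k_i=\eps(1-\chi_i),\qquad b_i=\E\ip{\ell_0}{\chi_i}.
\]
For small $h$ we have $b_1+b_2\ge2\|\mu^h\|/(\kappa+\eps)\ge\|\mu\|/\kappa$. Both $k_1$ and $k_2$ form admissible sequences whenever $h,\delta\to0$.

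Shift the sheet by $\ell_0$. Since $F_{\mu^h,k_i}(\ell_0)=\eps\chi_i\ell_0$, Proposition \ref{final} gives
\[
\ell(\mu^h,k_i)=\ell_0+\lambda_i,\qquad\lambda_i:=\hat\ell(\eps\chi_i\ell_0,k_i)\ \ge\ \lambda_i':=\hat\ell\big(\eps\chi_i(\ell_0\wedge K\one_{C_K}),\eps\big),
\]
together with
\[
\E\|\lambda_i\|\le\frac{\eps b_i}{\kappa-3\eps},\qquad\E\|\lambda_i'\|\ge\frac{\eps(b_i-4\omega_K-o(1))}{\kappa+\eps}.
\]

By monotonicity, $\E\|\lambda_1'\wedge\lambda_2'\|\le m_h(\eps K\chi_1\one_{C_K},\eps K\chi_2\one_{C_K})$. Split both arguments into dyadic cubes of side $\delta$ and apply Proposition \ref{overlap}. Two cubes $J,J'$ from different classes are at a distance $r\ge\delta$ in the maximum norm, and $|x-y|\le3\sqrt d\,r$ on $J\times J'$. Hence, for fixed $\delta$,
\[
\limsup_{h\to0}\E\|\lambda_1'\wedge\lambda_2'\|\le4(4\eps K)^2\int_{C_K}\int_{\R^d}g\Big(\frac{|x-y|}{6\sqrt d}\Big)\,dy\,dx=c_K\eps^2.
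\]
By \eqref{KO}, the constant $c_K$ is finite. It depends on neither $\delta$ nor $\eps$.

The triangle inequality gives
\[
\|\lambda_1-\lambda_2\|\ge\sum_{i=1}^2\big(2\|\lambda_i'\|-\|\lambda_i\|\big)-2\|\lambda_1'\wedge\lambda_2'\|.
\]
Since $2/(\kappa+\eps)-1/(\kappa-3\eps)\ge1/(2\kappa)$, we conclude that
\[
\liminf_{h\to0}\E\|\ell(\mu^h,k_1)-\ell(\mu^h,k_2)\|\ge\eps\Big(\frac{\|\mu\|}{2\kappa^2}-16\,\omega_K-2c_K\eps\Big).
\]
Choose $K$ and then $\eps$ so that the right side is positive. It does not depend on $\delta$. We can therefore let $\delta\to0$, with $h=h(\delta)\to0$ small enough, and keep the expectation bounded away from $0$.

By \eqref{mean}, $\E\|L^{h,1}_T-L^{h,2}_T\|$ is then bounded away from $0$ for a fixed large $T$. By \eqref{second} this implies \eqref{apart}, and the ``only if'' part of Theorem \ref{main}(b) follows.

\subsection{Proof of Propositions \ref{conv} and \ref{kernel}}\label{technical}

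\subsubsection{Proof of Proposition \ref{conv}}
Let $P^h_s$ and $p^h_s$ be the semigroup and the kernel of $\Delta_h$. We use the on-diagonal bound $p^h_s\le Cs^{-d/2}$ for $s\le T$. We also use the local limit theorem: $p^h_s(x_h,\cdot)\to p_s(x-\cdot)$ in $L^1$ whenever $s>0$ and $x_h\to x$. It has two consequences. The operators $P^h_s$ turn bounded weakly$^*$ convergent sequences of functions into locally uniformly convergent ones. They also turn weakly convergent sequences of finite measures into sequences converging in $L^1$.

\emph{Step 1: convergence as measures.} Let $\phi_h,g_h\ge0$ be uniformly bounded lattice functions converging locally uniformly to continuous functions $\phi,g$. The lattice version of the equation in \eqref{laplace} is
\[
v^h_t=P^h_t\phi_h+\int_0^tP^h_{t-s}\big(g_h-k_hv^h_s-\Psi(v^h_s)\big)\,ds.
\]
Its solutions are nonnegative and uniformly bounded on $[0,T]$. We may thus modify $\Psi$ outside a bounded interval to make it Lipschitz, and Picard's iteration then converges uniformly in $h$.

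By induction, each iterate converges, locally uniformly in space, to the corresponding iterate for \eqref{laplace}. Indeed, the term containing $k_h$ tends to zero weakly$^*$ and is then smoothed by $P^h_{t-s}$. Hence $v^h_t\to v_t$ locally uniformly. By the Markov property, for any finite set of times, $(Z^h_{t_j},L^h_{t_j})_j$ converges in law to $(Z_{t_j},L_{t_j})_j$ as a family of finite measures.

\emph{Step 2: convergence in $L^1$.} For $0<\eta<t$, Duhamel's formula applied to \eqref{lattice} gives
\[
L^h_t-P^h_\eta L^h_{t-\eta}=\int_0^\eta P^h_s\big(\mu^h-(\kappa+k_h)L^h_{t-s}+M^h_{t-s}\big)\,ds.
\]
By \eqref{moment}, $\E\|P^h_sM^h_{t-s}\|_q^q\le Cs^{-\gamma q}$. So on a bounded set $B$, the mean $L^1(B)$ norm of the left side is at most $C_B\eta^{1-\gamma}$. Since $\|P^h_\eta L^h_{t-\eta}\|\le\|L^h_t\|$, its full $L^1$ norm is at most twice its $L^1(B)$ norm plus $2\ip{L^h_t}{\one_{B^c}}$. Step 1 and \eqref{second} control this last term. Therefore
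\[
\lim_{\eta\to0}\limsup_{h\to0}\E\|L^h_t-P^h_\eta L^h_{t-\eta}\|=0.
\]
Now $P^h_\eta L^h_{t-\eta}$ converges in law in $L^1$ to $P_\eta L_{t-\eta}$, which tends to $L_t$ as $\eta\to0$. So the convergence of Step 1 holds with the $L^h_{t_j}$ taken in $L^1$. Finally $\|L^h_t-L^h_s\|\le|t-s|\sup_{r\le T}\|Z^h_r\|$. Thus $L^h\to L$ in law in $C([0,T],L^1)$, jointly with the $Z^h_{t_j}$.

\emph{Step 3: joint convergence with the sheet.} The variables $e^{-W(f)}$, with $f\ge0$ smooth and compactly supported in $\R^d\times[0,\infty)$, span a dense subspace of $L^2(\sigma(W))$. So we may take $G=e^{-W(f)}$. Let $f^h$ be the average of $f$ over cells in the space variable. Then $e^{-W(f^h)}\to G$ in $L^2(\P)$. By (S1),
\[
\E\big[\Phi(L^h)e^{-W(f^h)}\big]=\E\Big[\Phi(L^h)\exp\Big(-I^h+\kappa\int_{D(L^h_T)}f^h+\int_{S\setminus D(L^h_T)}\Psi(f^h)\Big)\Big],
\]
where
\[
I^h=\tilde W(f^h\one_{D(L^h_T)})=\int_0^T\ip{f^h(\cdot,L^h_s)}{dM^h_s}.
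\]
The last equality is an integration by parts on each cell. By Theorem \ref{main}(a), the same formula holds for $\E[\Phi(L)G]$, with $I=\int_0^T\!\int f(x,L_s(x))\,M(ds,dx)$.

The exponentials are bounded in $L^2(\P)$. Up to $o(1)$, the two Lebesgue integrals are continuous functions of $L^h_T\in L^1$. It remains to show that $(L^h,I^h)\to(L,I)$ in law.

Take a partition $(t_j)$ of $[0,T]$ and $\eta>0$. Write $\delta_j$ for the increment over $[t_j,t_{j+1}]$, and set
\[
\phi_{j,h}=f(\cdot,P_\eta L^h_{t_j}),\qquad I^h_*=\sum_j\ip{\delta_jM^h}{\phi_{j,h}}.
\]
Define $I_*$ in the same way from $L$ and $M$. Since $f$ is bounded and Lipschitz, It\^o's isometry gives
\[
\E|I^h-I^h_*|^2\le C\,\E\sum_j\big\langle\delta_jL^h,\ 1\wedge(\delta_jL^h+|L^h_{t_j}-P_\eta L^h_{t_j}|)\big\rangle.
\]
By Step 2 and \eqref{second}, the right side converges to the same expression for $L$, which also bounds $\E|I-I_*|^2$. By Proposition \ref{local} and dominated convergence, that expression tends to $0$ when first $\eta$ and then the mesh of the partition tend to $0$.

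Finally, for a test function $\phi$,
\[
\ip{M^h_t}{\phi}=\ip{Z^h_t-\mu^h}{\phi}-\ip{L^h_t}{\Delta_h\phi^h-(\kappa+k_h)\phi}.
\]
Use Skorohod's representation in Step 2. The functions $\phi_{j,h}$ have a common compact support and converge uniformly with all their derivatives. Also $\ip{L^h_t}{k_h\phi_{j,h}}\to0$, because $L^h_t\phi_{j,h}$ converges in $L^1$ and $k_h\to0$ weakly$^*$. Hence $(L^h,I^h_*)\to(L,I_*)$ in law, which completes the proof. \qed

\subsubsection{Proof of Proposition \ref{kernel}}
Besides \eqref{H} and \eqref{test}, we use only that $\psi$ is continuous and nondecreasing, $\psi(0)=1$ and $\Psi_0'\le C\psi$. If $\psi$ is bounded, we can replace it by $1+\log(1+\lambda)$. So we assume that it is unbounded.

Let $w\ge0$ be a nonincreasing, absolutely continuous function on $[0,\infty)$ which vanishes beyond $1$. Set
\[
u=\int_0^\infty w(s)p_s\,ds,\qquad\varphi=-\int_0^\infty w'(s)p_s\,ds,\qquad\theta=w(0).
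\]
Integration by parts gives $\Delta u=\varphi-\theta\delta_0$. Let $\Theta(s)=\int_s^\infty w(t)t^{-d/2}\,dt$. By the chain rule and the bound $p_t\le t^{-d/2}$,
\[
\Psi_0(u)=\int_0^\infty\Psi_0'\Big(\int_s^\infty w(t)p_t\,dt\Big)w(s)p_s\,ds\le\int_0^\infty\Psi_0'(\Theta(s))\,w(s)p_s\,ds.
\]
It therefore suffices to find $w$, with arbitrarily small support and arbitrarily large integral, such that
\begin{equation}\label{ode}
\Psi_0'(\Theta(s))\,w(s)\le-w'(s)\quad\text{for almost every }s.
\end{equation}

By \eqref{H} we can choose $\alpha$ with $(d/2-1)^+<\alpha<1/\beta$. Put $\varrho=1-\alpha\beta>0$. Let $\eta\in(0,1)$, to be fixed below, and take $j_0$ with $\eta2^{j_0}>1$. For $j\ge j_0$ define $s_j,\lambda_j,a_j$ by
\[
s_j=2^{-j},\qquad\psi(\lambda_j)=\eta/s_j,\qquad a_j=\lambda_js_j^{d/2-1}.
\]
For $j_1\ge j_0$, set
\[
w(s)=\sum_{j=j_0}^{j_1}a_j\big(1-(s/s_j)^\varrho\big)^+.
\]
The constants $C$ below do not depend on $\eta$, $j_0$ or $j_1$. By \eqref{H}, $\lambda_i\le C2^{-(j-i)/\beta}\lambda_j$ for $i\le j$. Consequently
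\[
\sum_{i\le j}a_i\le Ca_j\qquad\text{and}\qquad\sum_{i\le j}\lambda_is_i^\alpha\le C\lambda_js_j^\alpha.
\]

Given $s<s_{j_0}$, let $j\le j_1$ be the largest index with $s<s_j$. Then
\[
w(s)\le Ca_j,\qquad-w'(s)\ge\varrho\,a_js^{-1}(s/s_j)^\varrho.
\]
Since $d/2\le1+\alpha$, we also have
\[
\Theta(s)\le\sum_{i\le j}\lambda_i\int_{s/s_i}^1t^{-1-\alpha}\,dt\le C\lambda_j(s_j/s)^\alpha.
\]
Using \eqref{H} once more,
\[
\Psi_0'(\Theta(s))\le C(s_j/s)^{\alpha\beta}\psi(\lambda_j)=C\eta\,s^{-1}(s/s_j)^\varrho.
\]
So \eqref{ode} holds if $\eta$ is small enough, and we fix such an $\eta$.

Finally,
\[
\|u\|=\int_0^\infty w=\frac{\varrho}{1+\varrho}\sum_{j=j_0}^{j_1}\lambda_js_j^{d/2}.
\]
Since $\int_{\lambda_{j-1}}^{\lambda_j}\psi^{-d/2}\le(2/\eta)^{d/2}\lambda_js_j^{d/2}$, the full series diverges by \eqref{test}. Let $j_0\to\infty$, and choose $j_1$ so that $\|u\|\ge j_0$. Then $u/\|u\|$ is a probability mixture of kernels $p_s$ with $s\le2^{-j_0}$, so it tends weakly to $\delta_0$. \qed

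\end{document}
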